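\documentclass[10pt]{amsart}
\usepackage{a4wide,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{MainResult}{Result}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}

\title{Bijective digitized rotations of cubic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A digitized rotation applies an orthogonal matrix to $\Z^d$ and rounds the result to the nearest lattice point. The bijective digitized rotations of the plane have been known since 2004. In higher dimensions their description has remained open, and so has the question whether the matrix must be rational.

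We prove that it must be rational, in every dimension. We then determine all bijective digitized reflections of $\Z^3$. Up to symmetries of the cube, they form two infinite families and two sporadic examples. Finally, we show that this list contains all bijective digitized rotations of $\Z^3$, apart from possible exceptions whose denominator is at most $320\,000$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Rotations and rounding}
The simplest way to rotate a digital image is to rotate each of its points and to round. For $x\in\R^d$, let $[x]\in\Z^d$ be the vector with coordinates $\lfloor x_i+\frac12\rfloor$. The \emph{digitization} of a matrix $R\in O_d(\R)$ is the map
\[
F_R:\ \Z^d\to\Z^d,\qquad x\mapsto[Rx].
\]
Usually $F_R$ merges some points and omits others. Kozyakin \emph{et al.}~\cite{KKPV} studied this loss under assumptions of rational independence, and Guih\'eneuf~\cite{Gui} proved that a generic sequence of digitized isometries has images of density tending to zero. We are concerned with the opposite situation: for which $R$ is $F_R$ a bijection?

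\subsection*{From the plane to space}
In the plane, Jacob and Andres~\cite{JA} found the bijective examples
\begin{equation}\label{eq:planar}
\frac1{2k^2+2k+1}\begin{pmatrix}2k^2+2k&-2k-1\\ 2k+1&2k^2+2k\end{pmatrix}\qquad(k\ge0).
\end{equation}
Nouvel and R\'emila~\cite{NR} proved that there are no others, up to symmetries of the square. A proof by Gaussian integers is given in~\cite{RC}, and the hexagonal lattice is treated in~\cite{Hex}.

The corresponding problem for $\Z^3$ was taken up by Pluta, Romon, Kenmochi and Passat~\cite{PRKP}. They gave an algorithm that tests one rational matrix at a time, and they conjectured that irrational matrices never give bijections. Breuils, Kenmochi, Andres and Sugimoto~\cite{BKAS} later proposed, on the basis of experiments, a conjectural description of the bijective digitized reflections and rotations of $\Z^3$. Non-planar examples were found by computer in these works, and we claim no priority for individual examples.

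\subsection*{Rationality in every dimension}
Our first result proves the conjecture of~\cite{PRKP} and extends it to all dimensions (see Theorem~\ref{th:rational}).

\begin{MainResult}
If $R\in O_d(\R)$ has an irrational entry, then $F_R$ is neither injective nor surjective.
\end{MainResult}

If $\Z^d+R\Z^d$ is dense in $\R^d$, this reduces to a question on lattice tilings by cubes. The difficulty lies in the cases, absent in the plane, where this group is neither dense nor discrete. The cube is then replaced by a finite union of its slices. We show that these slices cannot tile, by looking at an extremal vertex.

\subsection*{Classification in dimension three}
For a primitive vector $v\in\Z^3$, let $S_v$ be the reflection in the plane $v^\perp$. By Result~1, no other reflections need to be considered. The problem for reflections has the following complete answer (see Theorem~\ref{th:reflections}).

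\begin{MainResult}
The digitization of $S_v$ is bijective if and only if, up to the order and the signs of its coordinates, $v$ is one of the vectors
\begin{equation}\label{eq:list}
(k+1,k,0),\quad(2k+1,1,0),\quad(k+1,k,1)\quad(k\ge0),\qquad(1,1,1),\quad(5,3,2),\quad(7,4,3).
\end{equation}
\end{MainResult}

Call two matrices \emph{equivalent} if one arises from the other by permuting rows and columns and changing their signs. The first two families in \eqref{eq:list} are equivalent to the rotations \eqref{eq:planar} about a coordinate axis. The other reflections are equivalent to the following rotations about a diagonal of the cube:
\begin{equation}\label{eq:circ}
\frac1{x+y+z}\begin{pmatrix}x&y&z\\ z&x&y\\ y&z&x\end{pmatrix},\qquad
(x,y,z)=(k^2+k,\,k+1,\,-k),\ \ (15,10,-6),\ \ (28,21,-12).
\end{equation}
For general matrices we obtain the following statement (see Theorem~\ref{th:rotations}).

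\begin{MainResult}
Let $R\in O_3(\R)$ be such that $F_R$ is bijective. Then $R$ is equivalent to a rotation \eqref{eq:planar} about a coordinate axis or to a rotation \eqref{eq:circ}, or else $R$ is rational with denominator at most $320\,000$.
\end{MainResult}

In particular, the matrices in $O_3(\R)$ with bijective digitization accumulate only at the symmetries of the cube. Result~3 stops short of a complete list. We expect that there are no exceptions, but we have not carried out the finite computation that would decide this. None of our proofs uses a computer.

\subsection*{Structure of the paper}
Section~\ref{sec:tile} attaches a tile to each orthogonal matrix and shows, by comparing second moments, that in many cases a bijective $F_R$ is inverted by $F_{R^{-1}}$. Irrational matrices are excluded in Section~\ref{sec:irr}. In Section~\ref{sec:refl}, reflections are classified by means of a partition of $\Z$ into intervals. Section~\ref{sec:rot} reduces rotations with large denominator to reflections. Open questions are collected in Section~\ref{sec:open}.

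\section{The tile of a digitized rotation}\label{sec:tile}

The translation of bijectivity into a property of the group $\Z^d+R\Z^d$ goes back to~\cite{NR,PRKP}; see also~\cite{Gui}. We set it up in a form that covers rational and irrational matrices together.

\subsection{The group generated by two lattices}
Throughout, $R\in O_d(\R)$ and $C=[-\frac12,\frac12)^d$. The Euclidean norm is denoted by $|\cdot|$. We put
\[
L=R\Z^d,\qquad K=\Z^d\cap L,\qquad H=\overline{\Z^d+L}.
\]

\begin{lemma}\label{l:H}
We have $H=\{x\in\R^d\mid \xi\cdot x\in\Z\text{ for all }\xi\in K\}$. The components of $H$ are rational affine subspaces parallel to $V:=K^\perp$. Every rational vector of $L$ is orthogonal to $V$, and $V=\{0\}$ if and only if $R$ is rational.
\end{lemma}

\begin{proof}
The lattices $\Z^d$ and $L$ are self-dual, so the annihilator of the closed group $H$ is $K$. Duality gives the description of $H$ and of its components. A rational vector of $L$ has a non-zero multiple in $K$. Finally, $K$ has rank $d$ if and only if $L\subset\Q^d$.
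\end{proof}

\begin{definition}[Tile, multiplicity]
The \emph{tile} of $R$ is the set $\T=C\cap H$. The \emph{multiplicity} of $h\in H$ is $m(h)=\#\{\ell\in L\mid h+\ell\in\T\}$.
\end{definition}

\begin{lemma}\label{l:mult}
Each $z\in\Z^d$ has exactly $m(-z)$ preimages under $F_R$. The mean of $m$ over the compact group $H/L$ is $1$. If $R$ is rational, then $F_R$ is bijective if and only if $\T$ is a system of representatives of $H/L$.
\end{lemma}

\begin{proof}
We have $F_R(x)=z$ if and only if $-z+Rx\in\T$. This gives the first assertion, and also the last one, since $H=\Z^d+L$ for rational $R$.

Let $\mu$ be a Haar measure on $H$. The sets $\T$ and $\T':=RC\cap H$ are bounded fundamental domains in $H$ for $\Z^d$ and $L$, respectively. Both lattices have density $1$ in $\R^d$, so $\mu(\T)$ and $\mu(\T')$ are both equal to the limit of $\mu(H\cap B)/\mathrm{vol}(B)$ over large balls $B$. The mean of $m$ is $\mu(\T)/\mu(\T')=1$.
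\end{proof}

\subsection{The inverse map}
The \emph{denominator} of a rational matrix or vector is the least common denominator of its entries. If $R$ has odd denominator, then no point of $H$ lies on the boundary of $C$ or of $RC$. Rounding then commutes on $L$ with signed permutations, so bijectivity of $F_R$ depends only on the equivalence class of $R$.

\begin{proposition}\label{p:inverse}
Let $R$ be rational with odd denominator. Let $N_i$ and $N'_j$ be the denominators of its rows and of its columns, and assume that $\sum_iN_i^{-2}=\sum_j(N'_j)^{-2}$. If $F_R$ is bijective, then its inverse is $F_{R^{-1}}$. In particular, if $R$ is symmetric, then $F_R$ is bijective if and only if it is an involution.
\end{proposition}

\begin{proof}
The map $h\mapsto h_i$ is a homomorphism from $H/\Z^d$ onto $N_i^{-1}\Z/\Z$. Hence $h_i$ is uniformly distributed on $N_i^{-1}\Z\cap(-\frac12,\frac12)$ when $h$ runs through $\T$. The mean of $|h|^2$ on $\T$ is therefore $\frac1{12}\sum_i(1-N_i^{-2})$. Using the columns of $R$ as an orthonormal basis, we find in the same way that the mean of $|h|^2$ on $\T'$ is $\frac1{12}\sum_j(1-(N'_j)^{-2})$. These two means agree.

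Each point of $\T'$ is the unique shortest vector in its class modulo $L$. If $F_R$ is bijective, then $\T$ also represents every class once, so the equality of the means forces $\T=\T'$. Now $z=F_R(x)$ gives $Rx-z\in\T'$. Thus $x-R^{-1}z$ lies in the interior of $C$, and $F_{R^{-1}}(z)=x$.
\end{proof}

\section{Irrational matrices}\label{sec:irr}

The slices that make up $\T$ have rational vertices. The proof below plays this off against the fact that rational vectors of $L$ are orthogonal to the slices. We use the standard device of discarding cones that contain lines, as in the theory of exponential valuations (see \cite[Chapter~VIII]{Bar}).

\begin{theorem}\label{th:rational}
Let $R\in O_d(\R)$ have an irrational entry. Then the points of $\Z^d$ without a preimage under $F_R$ form a set of positive lower density, and so do the points with at least two preimages.
\end{theorem}

\begin{proof}
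The tile $\T$ is a finite union of convex sets lying in components of $H$. Hence $m$ is locally constant on an open subset of $H$ of full measure. Suppose that $m$ is not almost everywhere equal to $1$. As its mean is $1$, we have $m=0$ on some non-empty open set and $m\ge2$ on another. The image of $\Z^d$ in $H/L$ is dense, hence equidistributed by Weyl's criterion, and the theorem follows from Lemma~\ref{l:mult}.

It remains to exclude that $m=1$ almost everywhere. Assume that this holds. Let $Q_1,\dots,Q_r$ be the closures of those intersections of $C$ with components of $H$ that have positive measure in $H$. By Lemma~\ref{l:H}, they are polytopes of dimension $\dim V\ge1$ with rational vertices. Their translates by $L$ cover almost every point of $H$ exactly once.

Choose a linear form $f$ on $\R^d$ that vanishes on $V^\perp$ but on no edge direction of any $Q_j$. Let $p$ be a vertex at which $f$ attains its maximum on $Q_1\cup\dots\cup Q_r$. The tangent cones at $p$ of the translates $Q_j+\ell$ containing $p$ cover almost every point of $V$ exactly once. They are of two kinds.
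\begin{itemize}
\item Suppose that $p$ is a vertex of $Q_j+\ell$. Then $\ell$ is a difference of rational points, so $f(\ell)=0$ by Lemma~\ref{l:H}. Hence $p$ maximizes $f$ on $Q_j+\ell$. Thus $f$ is negative on the edge directions that generate the cone, and $e^f$ is integrable over the cone.
\item Otherwise $p$ lies in the relative interior of a face of positive dimension. The cone is then invariant under translation along an edge of this face.
\end{itemize}
Let $\varphi$ be the sum of the indicator functions of the cones of the first kind. There is at least one such cone, so $0<\int_V\varphi e^f<\infty$. Almost everywhere, $\varphi$ equals $1$ minus the sum of the indicator functions of the cones of the second kind. Hence there are edge directions $u_0,\dots,u_s$ such that $\Delta_{u_0}\cdots\Delta_{u_s}\varphi=0$ almost everywhere, where $\Delta_ug(x)=g(x-u)-g(x)$. Multiplying by $e^f$ and integrating gives
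\[
\prod_{i=0}^s\big(e^{f(u_i)}-1\big)\int_V\varphi e^f=0.
\]
This is impossible, since no factor vanishes.
\end{proof}

\begin{remark}
The proof applies without change to $C=[0,1)^d$, that is, to rounding by the floor function.
\end{remark}

\section{Reflections in dimension three}\label{sec:refl}

A sum of three squares is divisible by $4$ only if all three are even. Hence every rational matrix in $O_3(\R)$ has odd denominator, and Proposition~\ref{p:inverse} applies to every $S_v$. This section is devoted to the proof of the following theorem.

\begin{theorem}\label{th:reflections}
Let $v=(a,b,c)$ be primitive with $a\ge b\ge c\ge0$. Then $F_{S_v}$ is bijective if and only if $v$ occurs in \eqref{eq:list}, up to the order of its coordinates.
\end{theorem}

If $c=0$, then $S_v$ is equivalent to the planar rotation with cosine $(a^2-b^2)/(a^2+b^2)$ and sine $2ab/(a^2+b^2)$. By the theorem of Nouvel and R\'emila~\cite{NR}, its digitization is bijective if and only if these two numbers are, in some order, $(2k+1)/(2k^2+2k+1)$ and $(2k^2+2k)/(2k^2+2k+1)$ for some $k\ge0$. This gives the first two families. From now on let $c\ge1$.

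\subsection{Breaks, weights and spans}
Put $n=a^2+b^2+c^2$ and $\kappa(s)=[2sv/n]$ for $s\in\Z$. Then
\[
F_{S_v}(x)=x-\kappa(v\cdot x).
\]
For $x\in\R\setminus\Z$, write $\overline x=\lfloor x\rfloor+\frac12$. We shall often use that $\overline x\pm\overline y$ differs from $x\pm y$ by less than $1$.

\begin{definition}[Jump, break, weight, span]
Let $p$ be one of the three coordinates $a,b,c$, and put $P_p=n/(2p)$. The \emph{$p$-points} are the odd multiples of $P_p/2$. A \emph{$p$-jump} is a number $\overline x$, where $x$ is a $p$-point. A \emph{break} is a half-integer that is a $p$-jump for at least one coordinate $p$, and its \emph{weight} is the sum of all such coordinates. The \emph{span} of a break is the distance between its two neighbouring breaks.
\end{definition}

No $p$-point is an integer, because $4\nmid n$. Since $P_p\ge1$, different $p$-points give different $p$-jumps. The corresponding coordinate of $\kappa$ increases by $1$ at each $p$-jump and is constant otherwise. So the breaks cut $\Z$ into the level sets of $\kappa$.

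\begin{lemma}\label{l:span}
The following assertions are equivalent.
\begin{enumerate}
\item The map $F_{S_v}$ is bijective.
\item Any two consecutive breaks $t,t'$ satisfy $t+t'=v\cdot\kappa(s)$, where $t<s<t'$.
\item The span of every break equals its weight.
\end{enumerate}
\end{lemma}

\begin{proof}
With $s=v\cdot x$, we have $F_{S_v}^2(x)=x-\kappa(s)+\kappa\big(v\cdot\kappa(s)-s\big)$. Hence $F_{S_v}$ is an involution if and only if each level set of $\kappa$ is symmetric about $v\cdot\kappa/2$, which is~(2). By Proposition~\ref{p:inverse}, this is equivalent to~(1). The equation in (2) holds for the level set containing $0$, and the difference of the equations for two adjacent level sets is the equation in~(3).
\end{proof}

\subsection{The listed reflections are bijective}
For $v=(1,1,1)$, every break has weight $3$ and span $2P_a=3$. For the other vectors, $n=2N$ with $N$ odd, and $N/2$ is a break. As $\kappa(-s)=-\kappa(s)$ and $\kappa(s+N)=\kappa(s)+v$, it suffices to verify Lemma~\ref{l:span}(2) between $0$ and $N/2$. In the two sporadic cases the breaks in $(0,N/2]$ are the following, with the jumping coordinates as subscripts:
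\[
(5,3,2):\ \ \big(\tfrac32\big)_a,\ \big(\tfrac72\big)_b,\ \big(\tfrac92\big)_c,\ \big(\tfrac{11}2\big)_a,\ \big(\tfrac{19}2\big)_{ab};\qquad
(7,4,3):\ \ \big(\tfrac52\big)_a,\ \big(\tfrac92\big)_b,\ \big(\tfrac{13}2\big)_c,\ \big(\tfrac{15}2\big)_a,\ \big(\tfrac{27}2\big)_{ab},\ \big(\tfrac{37}2\big)_{ac}.
\]
The sums of consecutive breaks are $5,8,10,15$ and $7,11,14,21,32$, as required.

Let $v=(k+1,k,1)$ with $k\ge1$. Then $P_a=k+\frac1{k+1}$, $P_b=k+1+\frac1k$, and the first positive $c$-point is $N/2$. In $(0,N/2]$ the $a$-points and the $b$-points alternate, the last one is $N/2$, and their jumps are
\[
x_j=jk+\lfloor k/2\rfloor+\tfrac12\qquad\text{and}\qquad y_j=j(k+1)+\lceil k/2\rceil+\tfrac12\qquad(j=0,1,\dots).
\]
Now $x_j+y_j=v\cdot(j+1,j,0)$ and $y_j+x_{j+1}=v\cdot(j+1,j+1,0)$, which is condition~(2).

\subsection{There are no others}
Assume that $F_{S_v}$ is bijective. A \emph{gap} is an open interval between consecutive $a$-jumps. Put
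\[
P=P_a=b+\eta,\qquad\text{where}\quad\eta=\frac{(a-b)^2+c^2}{2a}>0.
\]
The length of a gap differs from $P$ by less than $1$, so it is at least $b$. Since $P\le P_b\le P_c$, a gap contains at most one $b$-jump and at most one $c$-jump. Lemma~\ref{l:span}(3) has two consequences.
\begin{itemize}
\item[(G)] A gap containing only a $b$-jump has length $b$, and one containing only a $c$-jump has length~$c$. A gap containing both, at distance $\ell\ge0$ from each other, has length $b+c-\ell$.
\item[(W)] Every break has weight less than $2P+1$. A break that is not a $p$-jump has weight less than $P_p+1$.
\end{itemize}
Note also that $n/4$ is a $p$-point if $p$ is odd, and lies midway between two $p$-points if $p$ is even.

The numbers $a$ and $b$ are not both even. Otherwise $c$ is odd and $P/2>1$. Then $\overline{n/4}$ lies in a gap containing only a $c$-jump, which has length $c<b$, a contradiction. We now distinguish three cases.

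\medskip
\noindent{\bf Case 1: $a=b$.} Here $a$ is odd and $P=a+c^2/(2a)$. By (G) and $c<b$, or trivially if $c=b$, every $c$-jump is an $a$-jump. Its weight is $2a+c$, so (W) gives $c(a-c)<a$. Hence $c\in\{1,a-1,a\}$. The value $c=a$ gives $v=(1,1,1)$.

If $c=1<a$, then $n/4\equiv\frac34\pmod1$ and $0<P-a<\frac14$. The break $\overline{n/4}$ has neighbours $\overline{n/4\pm P}$, so its span is $2a$, whereas its weight is $2a+1$.

If $c=a-1$ and $a\ge5$, then the $c$-point $3P_c/2$ lies between the $a$-points $3P/2$ and $5P/2$, at distances $3\theta$ and $(2a-5)\theta$, where $\theta=n/(4ac)>\frac12$. So its jump is not an $a$-jump. Finally, for $v=(3,3,2)$ the $c$-jump $\frac52$ is not an $a$-jump.

\medskip
\noindent{\bf Case 2: $a=b+1$.} We have to show that $c=1$, so we may assume that $b\ge2$. Write $\{a,b\}=\{e,o\}$ with $e$ even and $o$ odd. Then $P_e=o+\delta$ with $\delta=(1+c^2)/(2e)$, and $P_e/2>1$. The break $\overline{n/4}$ is not an $e$-jump, and its neighbours are $\overline{n/4\pm P_e/2}$.

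If $c$ is odd, this break has weight $o+c$, so $\delta>c-1$. Together with $e\ge c+1$, this gives $c=1$.

Suppose that $c$ is even. Then the weight is $o$ and $n\equiv1\pmod4$. The span is $o+\lfloor\frac34+\frac\delta2\rfloor-\lfloor\frac34-\frac\delta2\rfloor$, so $\delta<\frac12$. Hence $1+c^2\le e-1\le b$, and
\[
b<P_a\le b+\tfrac12,\qquad a<P_b\le a+\tfrac12.
\]
Let $t$ be a $c$-jump. By (W) and $c\ge2$, it is neither an $a$-jump nor a $b$-jump. Since $c<b$, the gap containing $t$ also contains a $b$-jump, at some distance $\ell\ge1$. The other neighbour $t'$ of $t$ is an $a$-jump at distance $c-\ell\ge1$. The gap has length $b+c-\ell\le b+1$, so $c-\ell=1$.

Consecutive $b$-jumps have distance $a$ or $a+1$, so $t'$ is not a $b$-jump. As $t'$ has span at least $a$, the first $b$-jump beyond $t'$ is at distance at least $a$ from $t$. Hence $\ell+a\le a+1$. We conclude that $c=2$, and that every $c$-jump has distance exactly $1$ from the nearest $e$-jump. But the $c$-point $n/8=(e/2)(P_e/2)$ either is an $e$-point or has distance $P_e/2>o/2>2$ from all $e$-points. This is a contradiction.

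\medskip
\noindent{\bf Case 3: $a\ge b+2$.} Put $\alpha_j=\overline{jP/2}$ for odd $j$, and $\beta=\overline{P_b/2}$, $\gamma=\overline{P_c/2}$. Since $(P_b-P)/2=n(a-b)/(4ab)>1$, we have $\alpha_1<\beta\le\gamma$. The first positive break $\alpha_1$ has weight $a$ and left neighbour $-\alpha_1$. Therefore
\begin{equation}\label{eq:first}
\alpha_1+\min(\alpha_3,\beta)=a.
\end{equation}
Moreover,
\begin{equation}\label{eq:bc}
b>c\ \text{ and }\ n>4bc\quad\text{imply}\quad\beta<\gamma,
\end{equation}
because $(P_c-P_b)/2=n(b-c)/(4bc)$. There are four possible orders. In the last three, $\beta<\alpha_3$ gives $a<3b$.

\smallskip
(i) \emph{$\alpha_3\le\beta$.} By \eqref{eq:first}, $2P<a+1$, that is, $b^2+c^2<a$. If $\beta$ were an $a$-jump, its weight would be at least $a+2$, because $b\ge2$ or $b=c=1$. This contradicts~(W). So $\beta$ lies in a gap. As $P>a/2$, its length $g$ satisfies $b^2+c^2\le a-1\le2g$.

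If $b>c$, then \eqref{eq:bc} and (G) give $g\le b+c-1$, hence $(b-1)^2+(c-1)^2\le0$, which is absurd. If $b=c$, then $g=2b$ and $v$ is one of $(3,1,1)$, $(4,1,1)$, $(5,1,1)$, $(9,2,2)$. For the first vector, $\beta=\alpha_3$ is an $a$-jump. For the other three, $\alpha_1+\alpha_3=a+1$, contrary to \eqref{eq:first}.

\smallskip
(ii) \emph{$\beta<\alpha_3\le\gamma$.} By (G), $\alpha_3-\alpha_1=b$. This means that $\eta<\frac23$ if $b$ is even, and $\eta<\frac13$ if $b$ is odd. Then $\alpha_1=\lfloor b/2\rfloor+\frac12$, and \eqref{eq:first} gives
\[
a+\eta a/b=P_b>2\beta-1=2a-2\lfloor b/2\rfloor-2.
\]
For odd $b$ we get $\eta a/b>a-b-1\ge1$, which contradicts $\eta<\frac13$ and $a<3b$. For even $b$, the number $D=a-b$ is odd and $\frac23(b+D)>b(D-2)$. This forces $D=3$ and $b\le4$. But then $\eta\ge\frac{10}{14}>\frac23$.

\smallskip
(iii) \emph{$\beta=\gamma<\alpha_3$.} By (G), $\alpha_3-\alpha_1=b+c$, so $n>2a(b+c-1)$. If $b>c$, this gives $n>4bc$, contrary to \eqref{eq:bc}. Hence $b=c$ and
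\[
a^2-(4b-2)a+2b^2>0,\qquad b+2\le a\le3b-1.
\]
The left-hand side is convex in $a$ and takes the values $-(b+4)(b-2)$ and $-b^2+4b-1$ at the ends of the range. So $b\le3$, and $v$ is $(5,2,2)$ or $(8,3,3)$. In both cases $\alpha_1+\beta=a+1$, contrary to \eqref{eq:first}.

\smallskip
(iv) \emph{$\beta<\gamma<\alpha_3$.} The spans of $\beta$, $\gamma$ and $\alpha_3$ give $\gamma-\alpha_1=b$, $\alpha_3-\beta=c$ and $\alpha_5-\gamma\ge a$. With \eqref{eq:first}, we obtain
\[
\alpha_1+\alpha_3=a+c,\qquad\alpha_5-\alpha_1\ge a+b,\qquad\beta+\gamma=a+b.
\]
The first two relations yield $a+b-1<2P<a+c+1$. As $b>c$, it follows that $b=c+1$ and $ac<2c^2+2c+1<a(c+1)$. Hence $a\in\{2c+1,2c+2\}$.

If $a=2c+2$, then $P_b/2>\frac32c+1$ and $P_c/2>\frac32c+\frac52$. So $\beta+\gamma\ge3c+4>a+b$, which is impossible. If $a=2c+1$, then $c\ge2$, $P/2>(6c+3)/8$ and $P_b/2>\frac32c$. Thus \eqref{eq:first} gives
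\[
2c+1\ge\lfloor(6c+3)/8\rfloor+\lfloor3c/2\rfloor+1,
\]
which fails for $c\ge4$. What remains is $v=(5,3,2)$ and $v=(7,4,3)$. This completes the proof of Theorem~\ref{th:reflections}.\qed

\section{Rotations in dimension three}\label{sec:rot}

We now show that a bijective digitized rotation with large denominator comes from a reflection. Each column of the matrix determines a box that a coset of $H$ has to avoid. Thin boxes are treated by a projection, and the others by Minkowski's second theorem.

\subsection{Matrices equivalent to reflections}
In this section, $R\in O_3(\R)$ is rational with denominator $N$. Thus $H$ is a lattice, and $K$ is its dual lattice.

\begin{lemma}\label{l:facts}
The following assertions hold.
\begin{enumerate}
\item The covolume of $H$ is at most $1/N$, and $|h|^2\ge1/N$ for all $h\in H\setminus\{0\}$.
\item If $\xi,\zeta\in K$ are linearly independent, then $N\le|\xi|^2|\zeta|^2$.
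\item Suppose that $\xi\in K\setminus\{0\}$ has a zero coordinate or two coordinates of equal modulus, and that $R^{-1}\xi$ is a signed permutation of $\xi$. Then $R$ is equivalent to a reflection.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $H/\Z^3$ has exponent $N$. Since $R^{-1}=R^t$ also has denominator $N$, we have $NH\subset K$, and hence $N|h|^2\in\Z$.

(2) The vector $\xi\times\zeta$ lies in $K$. Together with $\xi$ and $\zeta$, it generates a sublattice of $K$ whose index in $L$ is $j=|\xi\times\zeta|^2$. So $jL\subset\Z^3$, and $N$ divides $j$.

(3) After replacing $R$ by an equivalent matrix, we may assume that $R\xi=\xi$. Some signed permutation matrix $\Pi$ of determinant $-1$ fixes $\xi$. One of $R$ and $R\Pi$ has determinant $-1$ and fixes $\xi$, so it is a reflection.
\end{proof}

\begin{lemma}\label{l:box}
Let $F_R$ be bijective, and let $w$ be a column of $R$. Then no point $y\in\frac12w+H$ satisfies $|y_i|\le\frac12(1-|w_i|)$ for $i=1,2,3$.
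\end{lemma}

\begin{proof}
For such a point, $y\pm\frac12w$ would lie in $H$ and in the closure of $C$, hence in $\T$. These two points are congruent modulo $L$, contrary to Lemma~\ref{l:mult}.
\end{proof}

\subsection{Columns near a coordinate axis}

\begin{proposition}\label{p:near}
Let $F_R$ be bijective. If some column of $R$ has two entries of modulus at most $\frac15$, then $R$ is equivalent to a reflection.
\end{proposition}

\begin{proof}
We may assume that the column is $w=Re_1$, with $w_1>0$ and $|w_2|,|w_3|\le\frac15$. By Lemma~\ref{l:facts}(3), we may also assume that $u:=w-e_1\in H$ is non-zero. Let $S$ be the reflection in $u^\perp$. It is rational and interchanges $w$ and $e_1$, so $SR$ fixes $e_1$. Identify $e_1^\perp$ with $\mathbb C$. Then $SR$ maps $\Z[i]$ onto $\rho\,\Z[i]$ for some $\rho\in\Q(i)$ of modulus~$1$. If $\rho$ is a unit of $\Z[i]$, then $SR$ is a signed permutation matrix, and $R$ is equivalent to $S$.

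Otherwise $\rho=g'/g$ with coprime Gaussian integers $g,g'$ of equal norm, and this norm is at least $5$. Let $\pi$ be the projection onto $e_1^\perp$ along $u$. Since $\pi S=\pi$, we have
\[
\pi(H)\supset\Z[i]+\rho\,\Z[i]=g^{-1}\Z[i].
\]
The Voronoi cell of this square lattice has vertices $(\pm1\pm i)/(2g)$. Their coordinates have modulus at most $\frac3{10}$: they are $\pm\frac3{10}$ and $\pm\frac1{10}$ if $|g|^2=5$, and otherwise they are bounded by $1/\sqrt{12}$. Hence there is $y\in\frac12w+H$ such that both coordinates of $\pi(y)$ have modulus at most $\frac3{10}$. Subtracting an integer multiple of $u$, we can arrange that $y=\pi(y)+\sigma u$ with $|\sigma|\le\frac12$. Then $|y_1|\le\frac12(1-w_1)$, and
\[
|y_i|\le\tfrac3{10}+\tfrac12|w_i|\le\tfrac12(1-|w_i|)\qquad(i=2,3).
\]
This contradicts Lemma~\ref{l:box}.
\end{proof}

\subsection{Short vectors common to both lattices}

\begin{proposition}\label{p:short}
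Suppose that $F_R$ is bijective, that $R$ is not equivalent to a reflection, and that $N>320\,000$. Then for each column $w$ of $R$ there is $\xi\in K$ such that $\xi\cdot w$ is odd and $\xi$ is a signed permutation of $(q,1,0)$ with $1\le q\le11$.
\end{proposition}

\begin{proof}
Put $s_i=1-|w_i|$. Let $x\ge y\ge z$ be the moduli of the entries of $w$. By Proposition~\ref{p:near}, $\frac15<y\le1/\sqrt2$. Using $1-x\ge\frac12(y^2+z^2)$, we get
\[
s_1s_2s_3\ge\tfrac12y^2(1-y)\cdot\tfrac78\ge\tfrac7{500}\quad\text{if }z\le\tfrac18,\qquad
s_1s_2s_3\ge y(1-y)z(1-z)\ge\tfrac7{400}\quad\text{if }z>\tfrac18.
\]
In both cases $s_1s_2s_3>\frac1{72}$.

Equip $\R^3$ with the norm $\|h\|=\max_i|h_i|/s_i$. Let $\lambda_1\le\lambda_2\le\lambda_3$ be the successive minima of $H$, attained by independent vectors $h^{(1)},h^{(2)},h^{(3)}$. By Lemma~\ref{l:box}, the distance from $\frac12w$ to $H$ exceeds $\frac12$. We claim that
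\[
\lambda_1+\lambda_2+\lambda_3>1,\qquad\lambda_1\lambda_2\lambda_3\le72/N,\qquad\lambda_1\ge(2N)^{-1/2}.
\]
The first inequality holds because every point is within $\frac12(\lambda_1+\lambda_2+\lambda_3)$ of $H$. The second follows from Minkowski's second theorem \cite[Chapter~VIII]{Cas} and Lemma~\ref{l:facts}(1). The third follows from the same lemma and $\sum s_i^2=4-2\sum|w_i|\le2$.

Suppose that $\lambda_1+\lambda_2>\frac14$. If $\lambda_1\ge0.01$, then $\lambda_1\lambda_2\lambda_3\ge0.01\cdot\frac18\cdot\frac13$, so $N\le172\,800$. If $\lambda_1<0.01$, then $\lambda_3\ge\lambda_2>0.24$ and $\lambda_2+\lambda_3>0.99$. So $\lambda_2\lambda_3\ge0.24\cdot0.75=0.18$, which gives $N\le320\,000$. Both conclusions are excluded, hence $\lambda_1+\lambda_2\le\frac14$.

Let $\xi$ be a primitive vector of $K$ orthogonal to $h^{(1)}$ and $h^{(2)}$. For every $j\in\Z$, the plane $\{h\mid\xi\cdot h=j\}$ meets $H$, so each of its points is within $\frac18$ of $H$. Therefore $\frac12w$ has distance more than $\frac38$ from all these planes. Since $\xi\cdot w$ is an integer, this means that
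\begin{equation}\label{eq:W}
\xi\cdot w\ \text{is odd}\qquad\text{and}\qquad W:=\textstyle\sum_is_i|\xi_i|<\frac43.
\end{equation}

By the Cauchy--Schwarz inequality, $W\ge\sum|\xi_i|-|\xi|$. This expression is non-decreasing in each $|\xi_i|$ and exceeds $\frac43$ at $(2,1,1)$ and at $(3,2,0)$. So $\xi$ is a signed permutation of $(1,1,1)$, $(2,2,0)$, $(q,0,0)$ or $(q,1,0)$, with $q\ge1$.

The integer vector $R^{-1}\xi$ has the odd coordinate $\xi\cdot w$, so $4\nmid|\xi|^2$. This excludes $(2,2,0)$. It also shows that $q$ is odd in the case $(q,0,0)$. There $W=q-|\xi\cdot w|$ would be a positive even integer, contrary to \eqref{eq:W}. The case $(1,1,1)$ is excluded by Lemma~\ref{l:facts}(3).

Thus $\xi$ is a signed permutation of $(q,1,0)$. We have $|\xi\cdot w|\le q$, and equality is excluded by Lemma~\ref{l:facts}(3). Let $x'$ and $y'$ be the moduli of the entries of $w$ in the positions of $q$ and $1$. Then $qx'-y'\le q-1$, so
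\[
\tfrac43>W=q(1-x')+1-y'\ge2(1-y').
\]
Hence $y'>\frac13$. As $1-x'\ge\frac12y'^2$, we obtain $q<2(\frac13+y')/y'^2<12$.
\end{proof}

\begin{theorem}\label{th:rotations}
Let $R\in O_3(\R)$ be such that $F_R$ is bijective. Then $R$ is rational. If its denominator exceeds $320\,000$, then $R$ is equivalent to a reflection $S_v$ with $v$ in \eqref{eq:list}.
\end{theorem}

\begin{proof}
The matrix is rational by Theorem~\ref{th:rational}. Suppose that $N>320\,000$ and that $R$ is not equivalent to a reflection. Apply Proposition~\ref{p:short} to each of the three columns. Two linearly independent vectors among the three obtained would give $N\le122^2$, by Lemma~\ref{l:facts}(2). So the three vectors agree up to sign with a single vector $\xi$. All coordinates of $R^{-1}\xi$ are then odd, so $q^2+1=|\xi|^2\equiv3\pmod4$, which is impossible. Hence $R$ is equivalent to a reflection, and Theorem~\ref{th:reflections} applies.
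\end{proof}

\section{Conjectures and perspectives}\label{sec:open}

The bound in Theorem~\ref{th:rotations} comes from crude estimates, and we expect that it can be dropped.

\begin{conjecture}
Every $R\in O_3(\R)$ with bijective digitization is equivalent to a reflection.
\end{conjecture}

By Theorem~\ref{th:rotations}, only finitely many matrices remain to be examined. Each of them can be tested by Lemma~\ref{l:mult} or by the algorithm of~\cite{PRKP}. A proof that avoids this enumeration would be preferable.

In higher dimensions, Theorem~\ref{th:rational} restricts the problem to rational matrices, and Lemma~\ref{l:span} extends to all reflections with odd denominator. The restrictions on the denominators in Proposition~\ref{p:inverse} lead to the following question.

\begin{problem}
Let $R\in O_d(\R)$ have odd denominator. If $F_R$ is bijective, is its inverse always $F_{R^{-1}}$?
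\end{problem}

\end{document}
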